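\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d}_{\mathrm h}}
\newcommand{\dV}{\mathrm{d}_{\mathrm v}}
\newcommand{\tF}{\vartheta^{\mathrm F}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\title{A Short Proof of the Closure Property\\ for Lepage Equivalents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saunders has shown that, for a Lagrangian of any order, a Lepage equivalent which is at most $1$-contact may be extended to one which is closed exactly when the Lagrangian is null. His proof rests on two earlier constructions of homotopy operators for the horizontal differential, one local and one global. We give a short proof which needs neither. A symmetric linear connection on the base defines a tensorial codifferential, and a single commutation relation shows that the associated Laplacian is invertible. This yields the local and global operators together. A one-line calculation then expresses the exterior derivative of the extension in terms of the Euler--Lagrange form. For a first order Lagrangian the result is the fundamental Lepage equivalent, whatever the connection.
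\end{abstract}

\section{Introduction}

A rule assigning a Lepage equivalent to each Lagrangian has the \emph{closure property} if the form it produces is closed exactly when the Lagrangian is null. At first order such a rule, the `fundamental Lepage equivalent', was found by Krupka~\cite{Kru77} and by Betounes~\cite{Bet84}. Palese, Rossi and Zanello~\cite{PRZ22} recovered it from a recurrence and proposed a second order analogue. Voicu, Garoiu and Vasian~\cite{VGV22} gave a local rule with the closure property at every order, although one which does not reduce to the fundamental form. Saunders~\cite[Theorems~4.1 and~4.2]{Sau24} then proved that any Lepage equivalent which is at most $1$-contact can be completed by higher contact terms, locally or globally, so that the closure property holds. His rule does reduce to the fundamental form at first order.

That proof consists of two diagram chases, and most of its difficulty lies in the homotopy operator which they require. The local operator is an explicit multi-index series from~\cite{CS09}, and the global one comes from a separate construction of Anderson~\cite[Theorem~5.56]{And89}. The more recent homological perturbation argument of Schiavina and Schnitzer~\cite[Section~3.1]{SS25}, which produces series of the same kind as those of Saunders, also takes Anderson's operator as given.

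In this paper we prove the theorem directly from the structure equations of the variational bicomplex, without assuming exactness of any row, even locally. The simplification is that no series for a homotopy operator has to be found or verified. We take a tensorial operator $\sigma$, show that $\Delta=\dH\sigma+\sigma\dH$ is invertible, and use $\Delta^{-1}\sigma$. The connection contributes only terms of lower weight, so the global case is no harder than the local one and curvature never appears. We also find that one diagram chase is enough.

The ingredients have precedents. The vertical endomorphisms from which $\sigma$ is built, and the idea of making them tensorial with a connection, are due to Saunders~\cite{Sau87,Sau24}. Reducing the horizontal differential to a Koszul differential by filtering is a classical route to exactness (see~\cite{DF99,KV98}). The device of inverting a Laplacian with invertible leading part is borrowed from the construction of Bernstein--Gelfand--Gelfand sequences by Calderbank and Diemer~\cite{CD01}. Our contribution is to combine these in the argument of Section~\ref{Shom}.

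\section{Notation}

We follow the conventions of~\cite{Sau24}. Let $\pi\colon E\to M$ be a fibred manifold with $\dim M=m$. We work on a set $U\subset J^\infty\pi$ which is the inverse image of an open subset of some $J^k\pi$. The global case is $U=J^\infty\pi$, and the local case needs no separate treatment. We write $\Omega^{p,q}$ for the $p$-contact $(p+q)$-forms on $U$ of globally finite order, so that $\Omega^{p,q}=0$ unless $0\le q\le m$, and $\omega^{(p)}$ for the $p$-contact component of a form $\omega$. The exterior derivative splits as $\dd=\dH+\dV$, where $\dH$ raises $q$, $\dV$ raises $p$, and
\[
\dH^2=0,\qquad \dV^2=0,\qquad \dH\dV=-\dV\dH .
\]

In a fibred chart $(x^i,u^\alpha)$ the contact forms are $\theta^\alpha_I=\dd u^\alpha_I-u^\alpha_{I+1_j}\dd x^j$, where $I\in\mathbb N^m$ is a multi-index with entries $I(i)$ and length $|I|$. Repeated ordinary indices are summed. The total derivatives $d_i$ act on forms as Lie derivatives, and $\iota_i$ denotes contraction with $d_i$. The operators $d_j$ commute with each other and with the $\iota_i$, and
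\[
d_j\theta^\alpha_I=\theta^\alpha_{I+1_j},\qquad d_j\,\dd x^i=0,\qquad
\iota_i\theta^\alpha_I=0,\qquad \iota_i\,\dd x^j=\delta^j_i,\qquad \dH\omega=\dd x^j\wedge d_j\omega .
\]
We put $\omega_0=\dd x^1\wedge\dots\wedge\dd x^m$ and $\omega_{j_1\dots j_p}=\iota_{j_p}\cdots\iota_{j_1}\omega_0$.

\section{Background}

A \emph{Lagrangian} is a form $\lambda\in\Omega^{0,m}$, and a \emph{source form} is an element of $\Omega^{1,m}$ with local expression $\varepsilon_\alpha\theta^\alpha\wedge\omega_0$. An $m$-form $\vartheta_\lambda$ is a \emph{Lepage equivalent} of $\lambda$ if $\vartheta_\lambda^{(0)}=\lambda$ and $(\dd\vartheta_\lambda)^{(1)}$ is a source form. This source form is the Euler--Lagrange form $\varepsilon_\lambda$, and $\lambda$ is \emph{null} if $\varepsilon_\lambda=0$.

By a \emph{homotopy operator} we mean a family of $\mathbb R$-linear maps $P\colon\Omega^{p,q}\to\Omega^{p,q-1}$, for $p\ge1$ and $0\le q\le m$, such that
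\begin{equation}\label{Ehom}
\dH P+P\dH=\id\quad\text{on }\Omega^{p,q},\qquad p\ge1,\quad 0\le q<m .
\end{equation}
Necessarily $P=0$ on $\Omega^{p,0}$. No relation between the maps for different values of $p$ is required.

\section{The closure property}\label{Sclos}

Let $\vartheta_\lambda=\lambda+\vartheta_\lambda^{(1)}$ be a Lepage equivalent which is at most $1$-contact, and let $P$ be any homotopy operator. The extension introduced in~\cite{Sau24} is
\begin{equation}\label{Eext}
\tF=\vartheta_\lambda+\sum_{p=1}^{m-1}(-P\dV)^p\vartheta_\lambda^{(1)} .
\end{equation}
Write $\rho_p$ and $\beta_p$ for the $p$-contact components of $\tF$ and $\dd\tF$, so that $\beta_p=\dV\rho_{p-1}+\dH\rho_p$. Then $\rho_0=\lambda$ and $\beta_1=(\dd\vartheta_\lambda)^{(1)}=\varepsilon_\lambda$, so that $\tF$ is a Lepage equivalent of $\lambda$.

For $1\le p\le m$ we have $\rho_{p+1}=-P\dV\rho_p$, both sides being zero when $p=m$. As $\dV\rho_p$ has horizontal degree $m-p<m$, we may apply~\eqref{Ehom} to it, and so
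\[
\beta_{p+1}=(\id-\dH P)\dV\rho_p=P\dH\dV\rho_p=-P\dV\dH\rho_p=-P\dV\beta_p ,
\]
where the last step uses $\dV^2=0$. This is the first chase of~\cite{Sau24}, carried out without supposing that $\lambda$ is null. It includes the top component $\beta_{m+1}$, so that no second chase is needed, and we have proved the following.

\begin{Theorem}\label{Tclos}
Let $\lambda$ be a Lagrangian of any order, let $\vartheta_\lambda$ be any Lepage equivalent of $\lambda$ which is at most $1$-contact, and let $P$ be any homotopy operator, local or global. Then the extension~\eqref{Eext} is a Lepage equivalent of $\lambda$, and
\[
\dd\tF=\varepsilon_\lambda+\sum_{p=1}^{m}(-P\dV)^p\varepsilon_\lambda .
\]
In particular, $\dd\tF=0$ if and only if $\lambda$ is null.
\end{Theorem}

It remains to construct a homotopy operator.

\section{Vertical endomorphisms and connections}

A local vertical vector field $Q=Q^\alpha\,\partial/\partial u^\alpha$ on $E$ has a prolongation $Q^\infty$, with $\theta^\alpha_I(Q^\infty)=d_IQ^\alpha$. Finitely many of these derivatives can be prescribed freely at a point, so a contact $1$-form $\theta$ is determined by its values on prolongations. For a local function $f$ on $M$ we may therefore define a contact $1$-form $S^f\theta$, independently of coordinates, by
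\[
(S^f\theta)(Q^\infty)=\theta\bigl((fQ)^\infty\bigr)-f\,\theta(Q^\infty).
\]
Leibniz' rule shows that this form exists, and that $S^f$ is the tensor given in any fibred chart by
\[
S^f\theta^\alpha_I=\sum_{0<K\le I}\binom IK\frac{\partial^{|K|}f}{\partial x^K}\,\theta^\alpha_{I-K}.
\]
It is the vertical endomorphism associated with $\dd f$ in~\cite{Sau87}. We extend it to all forms as a derivation of degree zero which annihilates functions and the $\dd x^i$. Taking $f=x^i$ gives derivations $S^i$ on the chart, with
\[
S^i\theta^\alpha_I=I(i)\,\theta^\alpha_{I-1_i}.
\]

Now let $\nabla$ be a symmetric linear connection on $M$, or just on the image of $U$. Given $z\in U$ over $a\in M$, choose normal coordinates $y^i$ centred at $a$, let $Y_i$ be the corresponding total derivatives, and put
\[
(\sigma\omega)_z=\bigl(\iota_{Y_i}S^{y^i}\omega\bigr)_z .
\]
Two such coordinate systems differ by a linear transformation, under which the right-hand side is unchanged, so $\sigma$ is well defined.

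To express $\sigma$ in a fibred chart, choose the $y^i$ so that $\dd y^i=\dd x^i$ at $a$, and let $\Gamma^i_K(a)$ be the value of $\partial^{|K|}y^i/\partial x^K$ at $a$. This depends smoothly on $a$, because the $y^i$ are the components of $\exp_a^{-1}$. Then $\sigma=\iota_iS^i_\nabla$, where $S^i_\nabla$ is the derivation which annihilates horizontal forms and satisfies
\begin{equation}\label{Esigma}
S^i_\nabla\theta^\alpha_I=S^i\theta^\alpha_I+\sum_{K\le I,\ |K|\ge2}\binom IK\Gamma^i_K\,\theta^\alpha_{I-K}.
\end{equation}
Thus $\sigma$ is a tensorial map $\Omega^{p,q}\to\Omega^{p,q-1}$ on the whole of $U$. The values of the coefficients $\Gamma^i_K$ will play no part.

\section{A homotopy operator for the horizontal differential}\label{Shom}

Put
\[
\Delta=\dH\sigma+\sigma\dH .
\]
We shall show that $\Delta$ is bijective on $\Omega^{p,q}$ whenever $p\ge1$ and $q<m$.

Fix $p\ge1$ and work for the moment in a fibred chart. Give the monomial
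\[
g\,\theta^{\alpha_1}_{I_1}\wedge\dots\wedge\theta^{\alpha_p}_{I_p}\wedge\dd x^{i_1}\wedge\dots\wedge\dd x^{i_q}
\]
the \emph{weight} $|I_1|+\dots+|I_p|$. Let $W_w$ consist of the sums of monomials of weight at most $w$, with $W_w=0$ for $w<0$. Then $d_i$ and $\dH$ map $W_w$ into $W_{w+1}$, and $S^i$ maps it into $W_{w-1}$. Writing $\sigma_0=\iota_iS^i$, we see from~\eqref{Esigma} that $\sigma-\sigma_0$ maps $W_w$ into $W_{w-2}$. So $\Delta$ and $\Delta_0=\dH\sigma_0+\sigma_0\dH$ both preserve $W_w$, and
\begin{equation}\label{Elower}
(\Delta-\Delta_0)W_w\subset W_{w-1}.
\end{equation}

The commutator $S^id_j-d_jS^i$ is a derivation which annihilates horizontal forms and sends $\theta^\alpha_I$ to $\delta^i_j\theta^\alpha_I$. On $p$-contact forms, therefore,
\begin{equation}\label{Ecomm}
S^id_j=d_jS^i+p\,\delta^i_j .
\end{equation}
Let $e^j$ denote left exterior multiplication by $\dd x^j$. It commutes with $S^i$ and satisfies $e^j\iota_i+\iota_ie^j=\delta^j_i$, and $\iota_ie^i=m-q$ on $\Omega^{p,q}$. Hence, on $\Omega^{p,q}$,
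\begin{equation}\label{Elap}
\Delta_0=e^j\iota_i\,d_jS^i+\iota_ie^j\bigl(d_jS^i+p\,\delta^i_j\bigr)=N+p(m-q),\qquad\text{where } N=d_iS^i .
\end{equation}

Relation~\eqref{Ecomm} also gives $Nd_i=d_i(N+p)$, and so
\[
\prod_{r=0}^{w}(N-pr)=\Bigl(\prod_{r=1}^{w}(N-pr)\Bigr)d_iS^i=d_i\Bigl(\prod_{r=0}^{w-1}(N-pr)\Bigr)S^i .
\]
As $S^iW_w\subset W_{w-1}$ and $W_{-1}=0$, induction on $w$ shows that this product annihilates $W_w$. By~\eqref{Elap} the product is $\varphi_w(\Delta_0)$, where
\[
\varphi_w(t)=\prod_{r=0}^{w}\bigl(t-p(m-q+r)\bigr).
\]
By~\eqref{Elower}, $\Delta$ and $\Delta_0$ induce the same operator on $W_w/W_{w-1}$, so $\varphi_w(\Delta)$ lowers the weight of any $(p,q)$-form in $W_w$. Consequently $(\varphi_0\varphi_1\cdots\varphi_w)(\Delta)$ annihilates that form.

This conclusion is global, because the polynomials do not depend on the chart. A form $\omega\in\Omega^{p,q}$ of order $k$ has weight at most $pk$ in every chart, so $\psi(\Delta)\omega=0$ throughout $U$, where $\psi=\varphi_0\varphi_1\cdots\varphi_{pk}$. If $q<m$, the roots of $\psi$ are all positive. We may then write $\psi(t)=\psi(0)\bigl(1-t\chi(t)\bigr)$ with $\psi(0)\ne0$ and $\chi$ a polynomial, and obtain
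\[
\omega=\Delta\,\chi(\Delta)\omega=\chi(\Delta)\,\Delta\omega .
\]
The first equality shows that $\Delta$ is surjective on $\Omega^{p,q}$, and the second that it is injective. On forms of any given order the inverse is a polynomial in $\Delta$, so it is a differential operator and commutes with restriction to open subsets.

As $\sigma$ lowers the horizontal degree, $P_\nabla=\Delta^{-1}\sigma$ is defined on $\Omega^{p,q}$ for all $q\le m$. Since $\Delta\dH=\dH\sigma\dH=\dH\Delta$, we have for $q<m$
\[
\Delta\bigl(\dH P_\nabla+P_\nabla\dH\bigr)=\dH\sigma+\sigma\dH=\Delta ,
\]
and cancelling $\Delta$ gives~\eqref{Ehom}. Together with Theorem~\ref{Tclos}, this establishes both the local and the global theorem of~\cite{Sau24}.

\begin{Theorem}\label{Tmain}
Every symmetric linear connection $\nabla$ on $M$ determines a global homotopy operator $P_\nabla=\Delta^{-1}\sigma$. For a Lagrangian $\lambda$ of any order, $P_\nabla$ extends any global Lepage equivalent which is at most $1$-contact to a global Lepage equivalent $\tF$ of finite order, which is closed if and only if $\lambda$ is null. The same holds locally, where $\nabla$ may be taken to be the flat connection of a chart.
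\end{Theorem}

\section{The fundamental Lepage equivalent}

The proof is now complete. The operator $P_\nabla$ also provides a form with which to start the extension, namely $\vartheta_\lambda=\lambda-P_\nabla\dV\lambda$. To see this, put $\beta=(\dd\vartheta_\lambda)^{(1)}=\dV\lambda-\dH P_\nabla\dV\lambda$. Then
\[
\Delta\beta=\Delta\dV\lambda-\dH\sigma\dV\lambda=\sigma\dH\dV\lambda=0,
\]
because $\Omega^{1,m+1}=0$. On $\Omega^{1,m}$ we have $\Delta_0=N$, and $N(g\,\theta^\alpha_I\wedge\omega_0)=|I|\,g\,\theta^\alpha_I\wedge\omega_0$ modulo terms of lower weight. So $\Delta$ acts on $W_w/W_{w-1}$ as multiplication by $w$, and $\Delta\beta=0$ forces $\beta\in W_0$. That is, $\beta$ is a source form, and $\vartheta_\lambda$ is a Lepage equivalent.

Finally, suppose that $\lambda=L\omega_0$ has first order, and in a chart put
\[
\Theta_p=\frac1{(p!)^2}\,\frac{\partial^pL}{\partial u^{\alpha_1}_{j_1}\cdots\partial u^{\alpha_p}_{j_p}}\,
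\theta^{\alpha_1}\wedge\dots\wedge\theta^{\alpha_p}\wedge\omega_{j_1\dots j_p},\qquad 0\le p\le m .
\]
For $p\ge1$ the form $\dV\Theta_{p-1}$ has weight at most one, so $\sigma$ acts on it as $\sigma_0$. This operator annihilates the terms of weight zero. In the others it replaces the leading factor $\theta^\alpha_j$ by $\theta^\alpha$ and applies $\iota_j$. Passing $\iota_j$ over $p$ contact factors, and moving $\theta^\alpha$ past the other $p-1$, contributes the sign $-1$, so that $-\sigma\dV\Theta_{p-1}=p^2\Theta_p$. On the other hand, $\Theta_p\in\Omega^{p,m-p}$ has weight zero, so $\Delta\Theta_p=p^2\Theta_p$ by~\eqref{Elower} and~\eqref{Elap}. Thus $\Theta_p=-P_\nabla\dV\Theta_{p-1}$, and we have the following result.

\begin{Proposition}
For any Lagrangian $\lambda$ and any symmetric linear connection $\nabla$, the form
\[
\sum_{p=0}^m(-P_\nabla\dV)^p\lambda
\]
is a Lepage equivalent of $\lambda$ which is closed if and only if $\lambda$ is null. When $\lambda$ has first order it is independent of $\nabla$, and equals the fundamental Lepage equivalent $\sum_{p=0}^m\Theta_p$ of Krupka and Betounes.
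\end{Proposition}

\section{Discussion}

Although we have not needed a series for $P_\nabla$, it is easy to obtain one for the flat connection of a chart, where $\sigma=\sigma_0$. For $c>0$ the operator $N+c$ is invertible on $p$-contact forms, and the relation $Nd_i=d_i(N+p)$ gives
\[
(N+c)^{-1}=c^{-1}\bigl(\id-d_i(N+c+p)^{-1}S^i\bigr).
\]
Iterating this from $c=p(m-q+1)$ we find, on $\Omega^{p,q}$,
\[
P_\nabla=\sum_{r\ge0}\frac{(-1)^r(m-q)!}{p^{r+1}(m-q+r+1)!}\,d_{i_1}\cdots d_{i_r}S^{i_1}\cdots S^{i_r}\sigma_0 .
\]
This is the operator $\hat P$ of~\cite{CS09}, as recorded in~\cite[Proposition~5.1]{Sau24}. Our local extension is therefore one of those constructed by Saunders, and $P_\nabla$ is a global version of $\hat P$. We do not claim that it coincides with Anderson's operator.

The argument of Section~\ref{Shom} applies to any global tensor with a coordinate expression of the form~\eqref{Esigma}, and the vertical tensor of~\cite[Section~6]{Sau24} has such an expression. It follows that this tensor can be used to define a global homotopy operator, as Saunders conjectured. We have not examined the particular series proposed for that purpose in~\cite[Section~8]{Sau24}, nor have we tried to optimise the order of $\tF$.

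\end{document}
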